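\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Gbar}{\overline{G}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The nonabelian range of Leopoldt's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

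\begin{document}

\maketitle

\begin{abstract}
Let $\E/\Q$ be a Galois extension with group $G$. When $G$ is
abelian, Leopoldt proved that the ring of integers of $\E$ is
free over its associated order. Local freeness is known to persist
for a few families of nonabelian groups and to fail for some others.
We determine all finite groups $G$ such that the ring of integers of
every Galois $G$-algebra over $\Q$ is locally free over its associated
order, and we show that asking only for projectivity gives the same
groups. Among supersolvable groups and groups of odd order the
answer is unchanged if only fields are allowed.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group, let $\E/\Q$ be a Galois extension with
group $G$, and let $\OO_\E$ be the ring of integers of $\E$. The only
order in $\Q G$ over which $\OO_\E$ can be locally free is the
associated order
\[\A_\E=\{\alpha\in\Q G:\alpha\OO_\E\subset\OO_\E\}.\]
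If $\E/\Q$ is tamely ramified then $\OO_\E$ is locally free over
$\A_\E=\Z G$ by Noether's theorem. Leopoldt \cite{leo} proved that
if $G$ is abelian then $\OO_\E$ is free over $\A_\E$, however wild the
ramification may be.

Extensions of Leopoldt's theorem to nonabelian groups have been
obtained one family at a time. Berg\'e \cite{dihedral} proved freeness
for dihedral groups of order $2p$, and Martinet \cite{mart} proved it
for wildly ramified extensions with quaternion group $Q_8$. Jaulent
\cite{jaul} proved local freeness for the groups $C_p\rtimes C_n$ with
$C_n$ acting faithfully. In the other direction, Berg\'e
\cite{cyclic,proj} found that $\OO_\E$ need not even be projective
over $\A_\E$. More recently Ferri \cite{ferri} gave necessary and
sufficient conditions for freeness when $G$ is $A_4$, $S_4$, or $A_5$.
The related question in which $G$ is fixed and the base field
varies is studied in \cite{bcgj}.

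These results leave the problem of deciding for which groups $G$ the
module $\OO_\E$ is always locally free. A group with no realization
over $\Q$ would have this property vacuously. To separate the problem
from the inverse Galois problem we allow $\E$ to be any Galois
$G$-algebra over $\Q$, with $\OO_\E$ its maximal order. We call $G$ a
\emph{Leopoldt group} if $\OO_\E$ is locally free over $\A_\E$ for all
such $\E$.

In this paper we determine all the Leopoldt groups
(Theorem~\ref{main}). They are the solvable groups in which every
subnormal subgroup is normal, whose Sylow 2-subgroups are cyclic or
normal, and which satisfy one further condition on the elements $c$
that are conjugate to $c^p$. For every other group there is $\E$ such
that $\OO_\E$ is not projective over $\A_\E$. If $G$ is supersolvable,
has odd order, or has a generic extension over $\Q$, then this $\E$
can be taken to be a field (Corollary~\ref{fields}). It follows, for
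instance, that Berg\'e's theorem extends to no other nonabelian
dihedral group, and that Leopoldt's theorem extends to no nonabelian
nilpotent group of odd order. There are also new infinite families of
Leopoldt groups. Some of these, such as $C_5\rtimes C_8$, are Leopoldt
groups only because of the special case of the Grunwald--Wang theorem.

As in \cite{proj,ferri}, we study $\OO_\E$ at a prime $p$ as an induced
lattice. Our main tool is Proposition~\ref{central}, which shows that
projectivity of such a lattice forces a certain idempotent to be
central. This idempotent can be read off from a ramification break,
so its centrality becomes a statement about conjugacy in $G$.

\section{Admissible lattices} \label{lattices}

Fix a prime $p$. Let $k$ be an algebraic closure of $\F_p$, let $R$ be
the ring of Witt vectors over $k$, and let $F=R[1/p]$. For $H\le G$ set
$\widehat{H}=\sum_{h\in H}h$ and $e_H=\widehat{H}/|H|$. By an
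\emph{order} in $FG$ we mean an $R$-order which contains $RG$. If $J$
is a cyclic $p$-group then
\[\M_J=\sum_{H\le J}RJe_H\]
is the maximal order of $FJ$. It is a product of discrete valuation
rings, so an $\M_J$-lattice $X$ is determined up to isomorphism by
$FX$. For $J\le G$ we identify $\Ind_J^G\M_J$ with $RG\M_J\subset FG$.

Let $\Gamma$ be the absolute Galois group of $\Q$ and let
$\Gamma_p\le\Gamma$ be a decomposition group at $p$. All homomorphisms
from these groups are assumed to be continuous. Galois $G$-algebras
over $\Q$ correspond to conjugacy classes of homomorphisms
$\Gamma\ra G$. Say that $\theta:\Gamma_p\ra G$ is \emph{global} if it
extends to $\Gamma$. Given $\theta$, we write $D\ge I\ge I_1$ for the
images of $\Gamma_p$ and of its inertia and wild inertia subgroups.
The restriction of $\theta$ to inertia defines a totally ramified
extension $L/F$ with group $I$. We set
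\[X_\theta=\Ind_I^G\OO_L.\]

\begin{definition}
Let $X$ be an $RG$-lattice. Let $\A(X)$ be the ring of elements in the
image of $FG\ra\End_F(FX)$ which map $X$ into itself. We say that $X$
is \emph{admissible} if it is a projective $\A(X)$-module.
\end{definition}

\begin{lemma} \label{local}
Let $\E$ be a Galois $G$-algebra over $\Q$ and let $\theta$ be the
restriction to $\Gamma_p$ of the corresponding homomorphism. Then
$\Z_p\otimes\OO_\E$ is projective over $\Z_p\otimes\A_\E$ if and only
if $X_\theta$ is admissible. It is free if and only if $X_\theta$ is
isomorphic to an order in $FG$.
\end{lemma}

\begin{proof}
Since $R/\Z_p$ is unramified, $R\otimes\OO_\E$ is the maximal order of
$F\otimes\E\cong\Ind_I^GL$. Thus $R\otimes\OO_\E\cong X_\theta$, and
by flatness $R\otimes\A_\E=\A(X_\theta)$. The first claim now follows
from the faithful flatness of $R/\Z_p$. For the second, note that an
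order is its own associated order. So it suffices to show that two
$\Z_pG$-lattices $X,X'$ which become isomorphic over $R$ are
isomorphic. The determinant is then a nonzero polynomial on
$\Hom_G(X,X')/p$, so $X,X'$ become isomorphic over a finite unramified
extension of $\Z_p$. The Krull--Schmidt theorem gives $X\cong X'$.
\end{proof}

\begin{lemma} \label{inherit}
Let $X$ be admissible. Then every direct summand of $X$ is admissible,
and so is $e_KX$ for every normal subgroup $K$ of $G$.
\end{lemma}

\begin{proof}
A direct summand of $X$ is projective over $\A(X)$, and $e_KX$ is
projective over $e_K\A(X)$. In each case we have a lattice $Y$ which
is projective over an $R$-order $\Lambda$ in a quotient algebra of
$FG$. The module $\A(Y)\otimes_\Lambda Y$ is projective over $\A(Y)$,
and hence torsion-free. It maps onto $Y$, and this map becomes
bijective after tensoring with $F$. So it is an isomorphism.
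\end{proof}

We will use this lemma together with the formula
\[e_K\Ind_I^GM\cong\Ind_{IK/K}^{G/K}(e_{I\cap K}M),\]
which holds because both sides are the torsion-free quotient of the
$K$-coinvariants of $\Ind_I^GM$. The next two propositions are the
source of all our examples of lattices which are not admissible.

\begin{prop} \label{central}
Let $Z\le I\le G$, where $Z$ is a normal subgroup of $G$ of order $p$,
and let $\epsilon\in F[I/Z]$ be an idempotent. Let $M$ be an
$RI$-lattice with direct summands $Y$ and $Q$ such that $Q$ is free
over $RZ$ and
\[FY\cong F[I/Z]\epsilon,\hspace{1cm}e_ZFQ\cong F[I/Z](1-\epsilon).\]
If $\Ind_I^GM$ is admissible then $\epsilon$ is central in $F[G/Z]$.
\end{prop}

\begin{proof}
Set $\A=\A(\Ind_I^GM)$, $Y'=\Ind_I^GY$, and $Q'=\Ind_I^GQ$. Then $Y'$
and $Q'$ are projective $\A$-modules. Since $R$ is complete, each
indecomposable summand of $Y'$ is isomorphic to $\A f$ for some
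idempotent $f\in\A$. Since $Z$ acts trivially on $Y'$ we have
$f=e_Zf=fe_Z$. The lattice $Q'$ is free over $RZ$, so
$fQ'\subset(Q')^Z=\widehat{Z}Q'$. Applying $f$ again gives
\[fQ'\subset f\widehat{Z}Q'=pfQ',\]
and hence $fQ'=0$. It follows that $\Hom_{FG}(FY',FQ')=0$, which means
that $\epsilon F[G/Z](1-\epsilon)=0$. Therefore the image of
$\epsilon$ in each simple factor of $F[G/Z]$ is 0 or 1.
\end{proof}

\begin{prop} \label{prime}
Let $Z\le G$ have order $p$ and let $N$ be the normal closure of $Z$ in
$G$. The following are equivalent:
\begin{enumerate}[(i)]
\item $RG\M_Z$ is isomorphic to an order in $FG$.
\item $RG\M_Z$ is admissible.
\item $Z$ is its own normalizer in $N$.
\end{enumerate}
When these hold we have $N=K\rtimes Z$ with $p\nmid|K|$.
\end{prop}

\begin{proof}
Set $X=RG\M_Z=RG+RG\widehat{Z}/p$. Clearly (i) implies (ii).

We next compute $\A=\A(X)$. Since $1\in X$ we have
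$RG\subset\A\subset X$. Hence $p\A/pRG$ is a two-sided ideal of $kG$
contained in $kG\widehat{Z}$. Its elements are fixed under right
multiplication by $Z$, and so also by the conjugates of $Z$. Thus it is
contained in $kG\widehat{N}$. On the other hand, $\widehat{N}/p$ is a
central element of $FG$ which lies in $X$ and satisfies
$(\widehat{N}/p)e_Z=\widehat{N}/p$, so it preserves $X$. Therefore
$\A=RG+RG\widehat{N}/p$. In particular $\A$ is a free left module over
$\Lambda=RN+R\widehat{N}/p$.

Assume (ii). The restriction of $X$ to $N$ has $RNe_Z\cong R[N/Z]$ as
a direct summand. Hence $R[N/Z]$ is a direct sum of copies of
indecomposable summands of $\Lambda$. The exact sequence
$0\ra RN\ra\Lambda\ra k\ra0$ shows that the Tate cohomology group
$\hat{H}^0(Z,\Lambda)$ has dimension 1 over $k$ and is spanned by the
class of $\widehat{N}/p$. So in a decomposition of $\Lambda$ into
indecomposable lattices just one summand $Y$ has
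$\hat{H}^0(Z,Y)\not=0$, and this summand satisfies $Y^N\not=0$. Since
$R[N/Z]^N$ has rank 1, $Y$ occurs at most once in $R[N/Z]$. Thus
$\hat{H}^0(Z,R[N/Z])$ has dimension at most 1. This dimension is the
number of fixed points of $Z$ on $N/Z$, so (iii) holds.

Assume (iii). Then $Z$ is a Sylow subgroup of $N$, and Burnside's
transfer theorem gives $N=K\rtimes Z$. The group $Z$ fixes no
nontrivial element of $K$, and hence no nontrivial irreducible
character of $K$. So $(1-e_K)RN$ is a product of matrix rings over $R$,
and its lattices are determined by their characters. Hence
$(1-e_K)RN\M_Z\cong(1-e_K)RN$, and by induction to $G$ we get
$(1-e_K)X\cong(1-e_K)RG$. Since $e_KX=RGe_K+RGe_N$, we conclude that
$X$ is isomorphic to the order $RG+RGe_N$.
\end{proof}

\section{Local Galois modules} \label{modules}

In this section we describe the $RI$-lattice $\OO_L$ for the extensions
$L/F$ that we will need. The descriptions in Lemmas~\ref{split},
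\ref{odd}, and \ref{two} are largely contained in the work of Leopoldt,
Berg\'e, Jaulent, and Martinet \cite{leo,cyclic,jaul,mart}. We give
short proofs of them in the form in which they will be used.

Let $v_L$ be the normalized valuation of $L$ and let $\PP_L$ be the
maximal ideal of $\OO_L$. We recall some facts from
\cite[IV, V]{serre} and \cite[III]{FV}. The positive lower ramification
breaks of $L/F$ are congruent to each other modulo $p$. Suppose that
$L/L'$ is cyclic of degree $p$, with generator $\sigma$ and break $b$.
Then $b\le v_L(p)/(p-1)$, with equality if $p\mid b$. We have
$v_L((\sigma-1)x)\ge v_L(x)+b$, with equality if $p\nmid v_L(x)$. The
different of $L/L'$ has exponent $(p-1)(b+1)$, and the trace of $\OO_L$
is $\PP_{L'}^m$, where
\begin{equation} \label{m}
m=b-\lfloor b/p\rfloor.
\end{equation}
This trace is contained in $p\OO_{L'}$ whenever
$(p-1)(b+1)\ge v_L(p)$. Finally, a tame base change multiplies $b$ by
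its ramification index.

\subsection{The case $|I_1|=p$}

Suppose that $I=Z\rtimes C$, where $Z=\langle\sigma\rangle$ has order
$p$ and $C=\langle c\rangle$ has order $n$ prime to $p$. Let $b$ be the
break of $L/L^Z$ and define $m$ by \eqref{m}. Since $p$ is a trace we
have $1\le m\le n$. By \cite[IV, Prop.\,9]{serre},
\begin{equation} \label{commute}
c^j\mbox{ centralizes }Z\iff n\mid jb.
\end{equation}
Choose a uniformizer $\varpi$ of $L^Z$ such that $\varpi^n\in F$. Then
$C$ acts on $\varpi$ through a faithful character
$\lambda:C\ra R^\times$. Let $\epsilon_a\in RC$ be the idempotent of
$\lambda^a$ and set
\[\epsilon=\epsilon_0+\epsilon_1+\cdots+\epsilon_{m-1}.\]

\begin{lemma} \label{split}
There is an isomorphism
$\OO_L\cong RI(1-\epsilon)\oplus RIe_Z\epsilon\oplus U$ with $e_ZU=0$.
If $n\mid p-1$ then $U\cong RI(1-e_Z)\epsilon$, and hence
$\OO_L\cong RI+RIe_Z\epsilon$.
\end{lemma}

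\begin{proof}
For $m\le a<n$ choose $\rho_a\in\epsilon_a\OO_L$ such that
$\widehat{Z}\rho_a=\varpi^a$, and map $RI(1-\epsilon)$ to $\OO_L$ by
$\epsilon_a\mapsto\rho_a$. Modulo $p$ this map is injective on
$Z$-fixed points, and hence injective. So its cokernel is a lattice.
Since $RI(1-\epsilon)$ is projective and $RI$ is self-dual, the image
has a complement $M'$. Comparing characters of $C$ gives
$(M')^Z=\bigoplus_{a<m}R\varpi^a$. Hence
\[\widehat{Z}M'\subset(M')^Z\cap\varpi^m\OO_L=p(M')^Z.\]
Thus $e_Z$ preserves $M'$, and $M'=(M')^Z\oplus U$ with
$(M')^Z\cong RIe_Z\epsilon$. The lattice $U$ is free of rank $m$ over
$RZ(1-e_Z)\cong R[\zeta_p]$.

Now assume $n\mid p-1$. Then $C$ acts on $\PP_L/\PP_L^2$ through
$\lambda$, since $\lambda^p=\lambda$. The space
$U/(\sigma-1)U\cong\hat{H}^{-1}(Z,\OO_L)$ has dimension $m$. Since
$(\sigma-1)\OO_L\subset\PP_L^b$ there is a $C$-equivariant map
\[\hat{H}^{-1}(Z,\OO_L)\ra\OO_L/\PP_L^b.\]
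Let $\pi$ be a uniformizer of $L$. For $1\le j\le b$ with $p\nmid j$ the
element $(\sigma-1)\pi^{-j}$ has trace 0 and valuation $b-j$. There are
$m$ such values of $j$. Hence our map is injective, and the characters
of $C$ on $U/(\sigma-1)U$ are the corresponding $\lambda^{b-j}$.

We have $b\le pn/(p-1)\le p$. If $b<p$ then $m=b$ and these characters
are $\lambda^0,\dots,\lambda^{m-1}$. If $b=p$ then $m=n=p-1$ and they
are all the characters of $C$. In both cases
$U/(\sigma-1)U\cong kC\epsilon$. By Nakayama's lemma $U$ is a quotient
of $RI(1-e_Z)\epsilon$, and these two lattices have the same rank.
\end{proof}

\begin{prop} \label{centralc}
Suppose that $I=Z\rtimes C\le G$, that $Z$ is normal in $G$, and that
$m<n$. If $\Ind_I^G\OO_L$ is admissible then the image of $c$ in $G/Z$
is central.
\end{prop}

\begin{proof}
Identify $C$ with its image in $G/Z$. By Lemma~\ref{split} and
Proposition~\ref{central}, $\epsilon$ is central in $F[G/Z]$. The
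coefficient of $c$ in $\epsilon$ is
$n^{-1}\sum_{a=0}^{m-1}\lambda(c)^{-a}$, which is nonzero because
$0<m<n$. Hence every conjugate of $c$ in $G/Z$ lies in $C$. Let $c^t$
be such a conjugate; we need to show that $t\equiv1\pmod{n}$.

If $m=1$ then $b=1$ or $b=p=2$, so $C$ acts faithfully on $Z$ by
\eqref{commute}. Since $\Aut(Z)$ is abelian, $c$ and $c^t$ act on $Z$
in the same way. Hence $c^t=c$.

Suppose $m\ge2$. Since $\epsilon$ is central, multiplication by $t$
permutes the subset $\{0,1,\dots,m-1\}$ of $\Z/n\Z$. It therefore
permutes both $\{1,\dots,m-1\}$ and $\{1,\dots,n-m\}$. Set
$r=\min\{m-1,n-m\}$, so that $1\le r<n/2$. Since $t$ permutes
$\{1,\dots,r\}$ we may assume that $1\le t\le r$. If $t>1$, let $j$ be
the least integer such that $jt>r$. Then $j\le r$ and $r<jt\le2r<n$,
which is a contradiction.
\end{proof}

To apply this proposition we need extensions whose break is not too
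large.

\begin{lemma} \label{exist}
Let $Z\le G$ have order $p$, and let $c,\phi\in N_G(Z)$ satisfy
$\phi c\phi^{-1}=c^p$. Let $n$ be the order of $c$, and let
$\theta_0:\Gamma_p\ra N_G(Z)$ be a tamely ramified homomorphism which
sends a generator of tame inertia to $c$ and a Frobenius element to
$\phi$. Then there is a 1-cocycle $\xi:\Gamma_p\ra Z$ for the action
given by $\theta_0$ such that the homomorphism $\theta=\xi\theta_0$ has
$I=Z\rtimes\langle c\rangle$ and $b\le n$.
\end{lemma}

\begin{proof}
Let $E/\Q_p$ be the extension cut out by the action of $\Gamma_p$ on
$Z$. Its Galois group $\Delta$ has order dividing $p-1$. Let $r$ be its
ramification index and let $U_E^j=1+\PP_E^j$. The $\Delta$-module
$V=U_E^1/U_E^{r+1}$ has the same composition factors as
$\PP_E/p\PP_E\cong\F_p\Delta$. Hence there is a $\Delta$-equivariant
surjection $V\ra Z$. Extend it to a homomorphism
$E^\times/U_E^{r+1}\ra Z$ and average over $\Delta$. By local class
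field theory we get an element of
\[\Hom(E^\times,Z)^\Delta\cong H^1(\Gamma_p,Z).\]
Let $\xi$ represent this class. Over $E$ it defines a ramified cyclic
extension of degree $p$ with break at most $r$. The extension $L/L^Z$
is obtained from this one by a tame base change with ramification
index $n/r$, so $b\le n$.
\end{proof}

\subsection{The case of abelian inertia with $p$ odd}

\begin{lemma} \label{odd}
Let $p$ be odd and let $\theta:\Gamma_p\ra G$. Assume that
$I=I_1\times C$ with $|C|=n<p$, and that every subgroup of $I_1$ is
normal in $D$. Then $I_1$ is cyclic and $X_\theta\cong RG\M_{I_1}$.
\end{lemma}

\begin{proof}
A group of odd order in which all subgroups are normal is abelian, so
$I$ is abelian. Let $E/\Q_p$ be the unramified extension with group
$D/I$. The reciprocity map gives a $D/I$-equivariant surjection
$U_E^1\ra I_1$. The logarithm shows that $U_E^1\cong\Z_p[D/I]$ and that
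$(U_E^1)^{p^j}=U_E^{j+1}$. Hence $I_1$ is generated by the
$D$-conjugates of one element, and so it is cyclic. Furthermore, if
$|I_1|=p^r$ then the upper breaks of $L^C/F$ are $1,2,\dots,r$.

Let $L_j$ be the subfield of $L$ of degree $p^j$ over $L^{I_1}$. It
follows that $L_j/L_{j-1}$ has break $n(p^j-1)/(p-1)$. The exponent of
its different is
\[n(p^j-1)+p-1\ge np^j=v_{L_j}(p).\]
So the trace of $\OO_{L_j}$ lies in $p\OO_{L_{j-1}}$ for each $j$.
Therefore $e_H$ preserves $\OO_L$ for every $H\le I_1$, and $\OO_L$ is
a lattice over the maximal order $RI\M_{I_1}$ of $FI$. By the normal
basis theorem $\OO_L\cong RI\M_{I_1}$.
\end{proof}

\subsection{The case $p=2$}

A \emph{Dedekind group} is a group in which every subgroup is normal.
A finite nonabelian Dedekind group is the direct product of $Q_8$, an
elementary abelian 2-group, and an abelian group of odd order
\cite[5.3.7]{rob}.

\begin{lemma} \label{two}
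Let $p=2$ and let $\theta:\Gamma_2\ra G$ be such that $D$ is a Dedekind
2-group. Then $\OO_L$ is isomorphic to an order generated over $RI$ by
idempotents of the form $e_H$, with $H\le I$. If $I$ is cyclic then
$\OO_L\cong\M_I$. If $I\cong Q_8$ then $L$ contains $F(\zeta_8)$ and
$e_{Z(I)}\OO_L=R[\zeta_8]$.
\end{lemma}

\begin{proof}
We first treat three types of extension.
\\[\smallskipamount]
(a) Suppose $L=F(\zeta_{2^r})$ with $r\ge1$. Then
\begin{equation} \label{cyclo}
\OO_L=R\oplus RI\zeta_4\oplus RI\zeta_8\oplus\cdots\oplus
RI\zeta_{2^r}.
\end{equation}
The summands are cyclic $RI$-modules, and they are separated by the
idempotents of the groups $\Gal(L/F(\zeta_{2^j}))$ for $1\le j\le r$.
So $\OO_L$ is free over the order generated by these idempotents. If
$I$ is cyclic then $r\le2$ and this order is $\M_I$.
\\[\smallskipamount]
(b) Suppose $L/F$ is cyclic and contains $\sqrt{2}$ or $\sqrt{-2}$. The
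first break is 2, so all the lower breaks are even. Hence each
quadratic layer $L''/L'$ of $L/F$ has break $v_{L''}(2)$, and its trace
maps $\OO_{L''}$ into $2\OO_{L'}$. Therefore $\OO_L\cong\M_I$.
\\[\smallskipamount]
(c) Suppose $L$ is a quadratic extension of $L'=F(\zeta_8)$ and
$\Gal(L/F(\zeta_4))=\langle\sigma\rangle$ is cyclic of order 4. Let
$\tau\in I\smallsetminus\langle\sigma\rangle$ and set
$H=\langle\sigma^2\rangle$. The images of $\tau$ and $\sigma$ in
$\Gal(L'/F)$ have breaks 1 and 3. By \cite[IV, Prop.\,3]{serre}, so do
$\tau$ and $\sigma$. The identity
$\sigma^2-1=(\sigma-1)^2+2(\sigma-1)$ shows that the break of $\sigma^2$
is at least 6. It is odd and at most $v_L(2)=8$, so it equals 7. Hence
$e_H$ preserves $\OO_L$, and $e_H\OO_L=\OO_{L'}$.

Let $\pi$ be a uniformizer of $L$ and set $w=(1-e_H)\pi$. Then $w$ is a
unit, so $(1-e_H)\OO_L=\OO_{L'}w$. Choose $a\in R$ with
$e_H\pi\equiv a\pmod{\PP_{L'}}$. Then $w+a\equiv\pi\pmod{\PP_L^2}$ is a
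uniformizer, so $v_L((\tau-1)w)=2$ and $v_L((\sigma-1)w)=4$. Write
$(\sigma-1)w=xw$ with $x\in L'$. Since $v_{L'}(x)=2$ we have
$v_L(\tau(x)/x-1)\ge4$, and hence $v_L((\tau-1)(xw))=6$. Thus $RIw$
contains elements of valuations $0,2,4,6$, so it equals $\OO_{L'}w$.
By (a) we conclude that $\OO_L$ is free over the order generated by
$e_I$, $e_{\langle\sigma\rangle}$, and $e_H$.

It remains to show that $L$ has one of these types. If $D$ is abelian
then $L\subset F(\zeta_{2^\infty})$ by the local Kronecker--Weber
theorem. So $L$ has type (a) or (b). Otherwise the extension of $\Q_2$
cut out by $\theta$ is the compositum of a $Q_8$-extension $E$ with
some quadratic extensions. All quadratic extensions of $\Q_2$ lie in
$F(\zeta_8)$. Since $-1$ is not a sum of three squares in $\Q_2$,
Witt's criterion \cite{witt} shows that the biquadratic subfield of $E$
is not $\Q_2(\sqrt{-1},\sqrt{5})$. Hence $FE$ contains $\sqrt{2}$ or
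$\sqrt{-2}$, and $L$ is $FE$ or $FE(\zeta_4)$. The inertia group of
$E/\Q_2$ is $Q_8$ or $C_4$. In the first case $L=FE$ has type (c). In
the second case $FE$ has type (b) and $FE(\zeta_4)$ has type (c).
\end{proof}

\section{Determining the Leopoldt groups} \label{groups}

\subsection{Reduction to solvable T-groups}

A \emph{T-group} is a group in which every subnormal subgroup is normal.

\begin{prop} \label{Tgroup}
Suppose that $\OO_\E$ is projective over $\A_\E$ for every Galois
$G$-algebra $\E$ over $\Q$. Then $G$ is a solvable T-group.
\end{prop}

\begin{proof}
Let $J\le G$ be a cyclic $p$-group. The cyclotomic $\Z_p$-extension of
$\Q$ gives a global $\theta$ with $D=I=J$. By Lemmas~\ref{odd} and
\ref{two} we have $X_\theta\cong RG\M_J$, so this lattice is admissible.
Now let $\Gbar$ be a quotient of $G$ and let $Z\le\Gbar$ have prime
order $p$. Then $Z$ is the image of some $J$, so $R\Gbar\M_Z$ is
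admissible by Lemma~\ref{inherit}. By Proposition~\ref{prime}, $Z$ is
self-normalizing in its normal closure $N$, and $N=K\rtimes Z$ with $K$
characteristic in $N$.

Taking $Z$ inside a minimal normal subgroup of $\Gbar$ we get $K=1$.
Thus all chief factors of $G$ have prime order, and $G$ is solvable.
Suppose that $S$ is a subnormal subgroup of $G$ which is not normal,
and let $\Gbar$ be the quotient of $G$ by the core of $S$. The image of
$S$ contains a subnormal subgroup $Z$ of $\Gbar$ of prime order $p$.
The normal closure of a subnormal $p$-subgroup is a $p$-group, so
$N=Z$. This is impossible, since the image of $S$ has trivial core.
\end{proof}

For the rest of this subsection let $G$ be a solvable T-group. By a
theorem of Gasch\"utz \cite{gas} (see \cite[\S13.4]{rob}) we have
\begin{equation} \label{AB}
G=A\rtimes B,
\end{equation}
where $A$ is abelian of odd order, $B$ is a Dedekind group, and
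$\gcd(|A|,|B|)=1$. Moreover, $G$ acts on each Sylow subgroup $A_q$ of
$A$ by scalars, through a character
$\chi_q:G\ra\mu_{q-1}\subset\Z_q^\times$. Note that if $p$ divides $|B|$
then $G$ has a normal $p$-complement.

\begin{lemma} \label{induce}
Let $J\le G$ be a cyclic $p$-group. Then $RG\M_J$ is isomorphic to an
order in $FG$.
\end{lemma}

\begin{proof}
If $J\le A$ then $e_H$ is central for all $H\le J$, so $RG\M_J$ is an
order. Otherwise $p\nmid|A|$ and we may assume $J\le B$. For each set
$T$ of prime divisors of $|A|$ let $f_T\in RA$ be the sum of the
idempotents of those characters $\alpha$ of $A$ which are nontrivial on
$A_q$ precisely when $q\in T$. The $f_T$ are orthogonal central
idempotents of $RG$ with sum 1.

Every $\alpha$ belonging to $T$ has the same stabilizer in $J$, namely
$J_T=J\cap\bigcap_{q\in T}\ker\chi_q$. For any $RJ$-lattice $M$ we have
\[f_T\Ind_J^{AJ}M\cong\bigoplus_\alpha
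\Ind_{AJ_T}^{AJ}(\alpha\otimes M),\]
where $\alpha$ runs over representatives of the $J$-orbits. Hence
$f_T\Ind_J^GM$ depends only on the restriction of $M$ to $J_T$. The
restrictions of $\M_J$ and $RJ\M_{J_T}$ are isomorphic, since both are
$\M_{J_T}$-lattices which span $FJ$. Therefore
$f_TRG\M_J\cong f_TRG\M_{J_T}$.

Let $A'$ be the product of the $A_q$ with $q\not\in T$. For $H\le J_T$
the group $A'H$ is normal in $G$, so $f_Te_H=f_Te_{A'H}$ is central.
Thus $\bigoplus_Tf_TRG\M_{J_T}$ is an order.
\end{proof}

We also need to know which local homomorphisms are global. Let $P$ be
cyclic of prime power order. The Grunwald--Wang theorem
\cite[Ch.\,X]{AT} says that every $\theta:\Gamma_p\ra P$ is global,
unless $p=2$ and $8$ divides $|P|$. In that case, viewing $\theta$ as a
character of $\Q_2^\times$,
\begin{equation} \label{wang}
\theta\mbox{ is global}\iff\theta(2)\mbox{ does not generate }P.
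\end{equation}

\begin{lemma} \label{global}
A homomorphism $\theta:\Gamma_p\ra G$ is global if its projection to
$B$ is global. In particular, if $p$ is odd then $\theta$ is global.
\end{lemma}

\begin{proof}
An extension of the projection to $\Gamma$ makes $A$ a $\Gamma$-module,
and it suffices to show that $H^1(\Gamma,A)\ra H^1(\Gamma_p,A)$ is
onto. The module $A$ is a direct sum of submodules which are cyclic
groups of odd prime power order. The Cartier dual of such a submodule is
trivialized by a cyclic extension of $\Q$. By the Chebotarev density
theorem, a class in $H^1$ of this dual which vanishes at almost all
primes is zero. The surjectivity now follows from Poitou--Tate duality
\cite[\S9.2]{NSW}.

The group $B$ is a direct product of cyclic groups and at most one copy
of $Q_8$. Since $Q_8$ has a generic extension over $\Q$
\cite[\S6.1]{JLY}, every homomorphism $\Gamma_p\ra Q_8$ is global
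\cite[\S5]{salt}. This and the Grunwald--Wang theorem give the last
claim.
\end{proof}

\subsection{The classification}

Let $G$ be any finite group. If the Sylow 2-subgroups of $G$ are cyclic
of order at least 8, let $G^{(2)}$ be the unique subgroup of index 2 in
$G$. Otherwise let $G^{(2)}=G$. For odd $p$ let $G^{(p)}=G$.

\begin{theorem} \label{main}
Let $G$ be a finite group. The following are equivalent:
\begin{enumerate}[(a)]
\item $\OO_\E$ is locally free over $\A_\E$ for every Galois
$G$-algebra $\E$ over $\Q$.
\item $\OO_\E$ is projective over $\A_\E$ for every Galois $G$-algebra
$\E$ over $\Q$.
\item $G$ satisfies these three conditions:
\begin{enumerate}
\item[{\rm(L1)}] $G$ is solvable, and every subnormal subgroup of $G$
is normal.
\item[{\rm(L2)}] The Sylow 2-subgroups of $G$ are cyclic or normal.
\item[{\rm(L3)}] Let $Z\le G$ have prime order $p$, and let
$c\in N_G(Z)$ satisfy $\phi c\phi^{-1}=c^p$ for some $\phi\in G^{(p)}$.
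If $c$ centralizes $Z$ then the order of $c$ is less than $p$. If $c$
does not centralize $Z$ then $[c,G]\le Z$.
\end{enumerate}
\end{enumerate}
\end{theorem}

It is clear that (a) implies (b). We prove the other two implications
in turn.

\subsubsection{Proof that (b) implies (c)}

By Lemma~\ref{local}, $X_\theta$ is admissible for every global
$\theta$. Condition (L1) holds by Proposition~\ref{Tgroup}, so we may
write $G=A\rtimes B$ as in \eqref{AB}. Let $P$ be the Sylow 2-subgroup
of $B$.

Suppose that (L2) fails, and let $p=2$. Since $P$ is not normal there
is $q$ such that $S=P\cap\ker\chi_q$ is a proper subgroup of $P$. Since
$P/S$ is cyclic and $P$ is not, we have $S\not=1$. Let $A'$ be the
complement of $A_q$ in $A$. We claim that there are a quotient $\Gbar$
of $G$ into which $A_q$ injects, a subgroup $I\le\Gbar$, and an
identification $I=\Gal(F(\zeta_{2^r})/F)$ with $r\ge3$, such that:
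\begin{enumerate}[(i)]
\item $\Ind_I^{\Gbar}R[\zeta_{2^r}]$ is admissible.
\item The element $s:\zeta_{2^r}\mapsto\zeta_{2^r}^{-1}$ of $I$
generates a normal subgroup $Z$ of $\Gbar$.
\item $I$ does not centralize $A_q$.
\end{enumerate}

Assume first that $P$ has more than one involution. Then there are
$g\in P\smallsetminus S$ and an involution $s\in S$ such that
$s\not\in\langle g\rangle$. Indeed, if some involution lies outside $S$
we take it to be $g$, and otherwise $S$ contains at least two
involutions. Since $s$ is central in $P$, we can map
$\Z_2^\times\ra P$ by $-1\mapsto s$ and $5\mapsto g$. Composing with
the cyclotomic character gives a global $\theta$ with
$I=\langle s\rangle\times\langle g\rangle$. By Lemma~\ref{inherit} the
claim holds with $\Gbar=G/A'$.

The remaining possibility is $P\cong Q_8$. The field
$\Q\bigl(\sqrt{(2+\sqrt2)(3+\sqrt3)}\bigr)$ has Galois group $Q_8$ and
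is totally ramified at 2. Since $\Aut(Q_8)$ is transitive on subgroups
of order 4, we can identify this Galois group with $P$ so that $S$
acts on $\zeta_8$ through inversion. By Lemmas~\ref{inherit} and
\ref{two} the claim holds with $\Gbar=G/A'Z(P)$ and $r=3$.

Now apply Proposition~\ref{central} to the decomposition
\eqref{cyclo}, with $Y=R$, $Q=\bigoplus_{j\ge3}RI\zeta_{2^j}$, and
$\epsilon=e_{I/Z}$. The lattice $Q$ is free over $RZ$, because $s$
permutes the lines spanned by the roots of unity of order at least 8
without fixed points. We find that $e_{I/Z}$ is central in
$F[\Gbar/Z]$. Hence $I$ is a normal 2-subgroup of $\Gbar$, which
contradicts (iii). This proves (L2).

Let $Z,c,\phi$ be as in (L3), and let $n$ be the order of $c$, which is
prime to $p$. We may assume that $Z\le A$ or $Z\le B$. Then $K=[A,Z]$ is
a normal subgroup of order prime to $p$, and $N_G(Z)=C_A(Z)B$ is a
complement to $K$. By applying the retraction $G\ra N_G(Z)$, which fixes
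$c$ and preserves $G^{(p)}$, we may assume that $\phi\in N_G(Z)$. If
$p=2$ and $P$ is normal then $P$ is a direct factor of $G$, and we may
also assume that $\phi$ has odd order.

Let $\theta=\xi\theta_0$ be given by Lemma~\ref{exist}. We claim that
$\theta$ is global. For odd $p$ this is Lemma~\ref{global}. Let $p=2$.
Since elements of odd order in $B$ are central, $c$ has trivial image in
$B$. So the projection of $\theta$ to $B$ is the product of a quadratic
character with central image, which is global, and an unramified
homomorphism which sends Frobenius to the image of $\phi$. The latter
is global by the Grunwald--Wang theorem: by (L2), either $\phi$ has odd
order, or $P$ is cyclic of order at most 4, or $P$ is cyclic and
\eqref{wang} applies because $\phi\in G^{(2)}$. The claim now follows
from Lemma~\ref{global}.

Therefore $e_KX_\theta\cong\Ind_I^{N_G(Z)}\OO_L$ is admissible. Suppose
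that $c$ centralizes $Z$ and $n>p$. Then $b=n$ by \eqref{commute}, so
$m=n-\lfloor n/p\rfloor<n$. By Proposition~\ref{centralc}, $c$ commutes
with $\phi$ modulo $Z$. Hence $n\mid p-1$, a contradiction. Suppose
instead that $c$ does not centralize $Z$. If $Z$ were contained in $B$
it would be central in $N_G(Z)$, so $Z\le A$ and $N_G(Z)=G$. By
\eqref{commute} we have $b\not=n$, and hence $m\le b<n$.
Proposition~\ref{centralc} gives $[c,G]\le Z$. This proves (L3).

\subsubsection{Proof that (c) implies (a)}

Write $G=A\rtimes B$ as in \eqref{AB}, and let $\theta:\Gamma_p\ra G$ be
global. By Lemma~\ref{local} we need to show that $X_\theta$ is
isomorphic to an order. If $I_1=1$ then $X_\theta\cong RG$ by Noether's
theorem. So assume $I_1\not=1$, choose $Z\le I_1$ of order $p$, and
write $I=I_1\rtimes C$ with $C=\langle c\rangle$ of order $n$. A
Frobenius element conjugates $c$ into $c^pI_1$, so $c$ is conjugate to
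$c^p$ by the Schur--Zassenhaus theorem. If $p$ divides $|A|$ then every
subgroup of $I_1$ is normal in $G$. If $p$ divides $|B|$ then $D$ has a
normal $p$-complement, which centralizes $I_1$, and the Sylow
$p$-subgroups of $D$ are Dedekind groups. In both cases every subgroup
of $I_1$ is normal in $D$. In particular, $c\in N_G(Z)$.

Suppose $p$ is odd and $c$ centralizes $Z$. Then $n<p$ by (L3). We also
have $I=I_1\times C$: this was just seen if $p$ divides $|B|$, and
otherwise it holds because $\chi_p(c)=1$. By Lemmas~\ref{odd} and
\ref{induce}, $X_\theta$ is isomorphic to an order.

Suppose $p$ is odd and $c$ does not centralize $Z$. Then $p$ divides
$|A|$ and $\chi_p(c)\not=1$. By (L3) we get $A_p=[c,A_p]\le Z$, so
$I_1=Z$. Since $c$ is central modulo $Z$ and conjugate to $c^p$, we have
$n\mid p-1$. Hence $X_\theta\cong RG+RGe_Z\epsilon$ by
Lemma~\ref{split}. This is an order, because $e_Z\epsilon$ is a central
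idempotent of $FG$.

Finally, suppose $p=2$. Then $I=I_1\times C$, so every Frobenius
element $\phi\in D$ satisfies $\phi c\phi^{-1}=c^2$. We can choose
$\phi\in G^{(2)}$. Indeed, if $G^{(2)}\not=G$, we apply \eqref{wang} to
the projection of $\theta$ to the Sylow 2-subgroup of $B$ and take a
Frobenius element which corresponds to $2\in\Q_2^\times$. Now (L3) gives
$c=1$. It follows that $D$ is the direct product of a Dedekind 2-group
containing $I$ and a group of odd order, so Lemma~\ref{two} describes
$\OO_L$. If the Sylow 2-subgroups of $G$ are cyclic then
$X_\theta\cong RG\M_I$, and Lemma~\ref{induce} applies. Otherwise $G$
has a normal Sylow 2-subgroup by (L2), and every subgroup of $I$ is
normal in $G$ by (L1). Then $X_\theta$ is isomorphic to an order
generated over $RG$ by central idempotents. The proof of
Theorem~\ref{main} is complete.

\medskip

We now return to number fields.

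\begin{cor} \label{fields}
Let $G$ be a finite group which is supersolvable, has odd order, or has
a generic extension over $\Q$. Then $\OO_\E$ is locally free over
$\A_\E$ for every number field $\E$ with Galois group $G$ over $\Q$ if
and only if $G$ satisfies {\rm(L1)--(L3)}. If these conditions fail
there is such a field for which $\OO_\E$ is not projective over $\A_\E$.
\end{cor}

\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{local} it suffices to show that
every global $\theta:\Gamma_p\ra G$ extends to a surjection
$\Gamma\ra G$. For groups of odd order this is part of Neukirch's
theorem \cite{neuk}, which allows arbitrary homomorphisms to be
prescribed at finitely many primes.

In the other cases choose a large auxiliary prime for each conjugacy
class of $G$, and prescribe there an unramified homomorphism with
Frobenius in that class. An extension of $\theta$ with these local
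components meets every conjugacy class, so it is surjective. If $G$ has
a generic extension, such an extension of $\theta$ exists by
\cite[\S5]{salt}. If $G$ is supersolvable, embed $G$ in some
$\mathrm{SL}_d$. Over $\Q$ or any of its completions, the
$\mathrm{SL}_d$-orbits of points of $\mathrm{SL}_d/G$ correspond to
Galois $G$-algebras. By \cite[Th.\,B]{HW} the rational points of a
smooth compactification of $\mathrm{SL}_d/G$ are dense in its
Brauer--Manin set. The Brauer group of this compactification is finite
modulo constants. Hence an adelic point which differs from a rational
point only at sufficiently large primes lies in the Brauer--Manin set.
Approximating such a point gives the required extension of $\theta$.
\end{proof}

\begin{cor} \label{examples}
\begin{enumerate}[(a)]
\item For $n\ge3$, the dihedral group of order $2n$ is a Leopoldt group
if and only if $n$ is prime.
\item A nonabelian nilpotent group is a Leopoldt group if and only if
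it has the form $Q_8\times C_2^s\times A_0$, where $A_0$ is abelian of
odd order and there is no prime $p\equiv3\pmod{4}$ such that
$p(p-1)/2$ divides the exponent of $A_0$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Condition (L2) forces $n$ to be odd, or else a power of 2, and the
latter is excluded by (L1). Applying (L3) to a reflection $c$ and a
prime $p\mid n$ gives $n=p$. Conversely, all three conditions hold when
$n$ is an odd prime.
\\[\smallskipamount]
(b) A nilpotent T-group is a Dedekind group, so only (L3) is at issue.
If $p=2$ or $p\equiv1\pmod{4}$ then an element $c$ conjugate to $c^p$
equals $c^p$, so (L3) holds at $p$. Let $p\equiv3\pmod{4}$ divide
$|A_0|$, and let $d$ be the greatest common divisor of $(p-1)/2$ and the
exponent of $A_0$. The largest order of an element conjugate to its
$p$th power is $4d$. Since $(p-1)/2$ is odd, we have $4d>p$ if and only
if $d=(p-1)/2$.
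\end{proof}

\section{Concluding remarks} \label{concluding}

Theorem~\ref{main} produces many Leopoldt groups besides those
mentioned in the introduction. For example, let $\ell$ and $p$ be primes
with $\ell\mid p-1$ and $\ell^\ell\not\equiv1\pmod{p}$, and choose $a$
such that $\ell^a\nmid p-1$. Let $A$ be any abelian $p$-group, and let a
generator of $C_{\ell^a}$ act on $A$ by a scalar of order $\ell$. Then
$A\rtimes C_{\ell^a}$ satisfies (L1)--(L3). So does the dicyclic group
of order $4p$ for every prime $p\ge5$, while the dicyclic group of order
12 fails (L3) at the prime 2.

The subgroup $G^{(2)}$ enters the proof only through \eqref{wang}. If we
replace it by $G$ in (L3), the same proof classifies the groups for
which the maximal order of every Galois $G$-algebra over every $\Q_p$ is
free over its associated order. This class is strictly smaller. Let
$G=C_5\rtimes C_8$, with a generator of $C_8$ acting by squaring. Then
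$G$ is a Leopoldt group, yet there is a Galois $G$-algebra over $\Q_2$
whose maximal order is not projective over its associated order. That
algebra is not a completion of any Galois $G$-algebra over $\Q$.

Some of our results apply to individual fields. Let $\E/\Q$ be any
Galois extension whose inertia group $Z$ at $p$ has order $p$. By
Lemma~\ref{split} with $n=1$ and Proposition~\ref{prime}, $\OO_\E$ is
locally free at $p$ if and only if $Z$ is self-normalizing in its normal
closure.

Two questions are left open. We have considered only local freeness,
and we do not determine the Leopoldt groups for which $\OO_\E$ is always
globally free. Also, although (L1)--(L3) imply local freeness for all
fields with group $G$, the converse for fields is proved only for the
groups in Corollary~\ref{fields}. Proving it for all finite groups would
require realizing every nonsolvable group as a Galois group over $\Q$.

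\end{document}
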